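\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title[L\'evy processes without Fock space realization]{L\'evy Processes on Locally Compact Quantum Groups without Fock Space Realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"urmann's representation theorem realizes every L\'evy process on an involutive bialgebra on a symmetric Fock space. We show that it fails for locally compact quantum groups, and that no other choice of noise can repair it. A Brownian motion without Fock space realization is constructed on a quantum group obtained from $SL_2(\R)$. For totally disconnected quantum groups we prove a dichotomy for the class of hierarchical L\'evy processes. If the quantum group is regular in the sense of Baaj and Skandalis, they all live on Fock space. Otherwise no countable family of separable product systems can carry them all. The second case occurs for a quantum group obtained from $SL_2(\mathbb{Q}_p)$.
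\end{abstract}

\maketitle

\section{Introduction}

A classical process with independent and stationary increments is driven by Gaussian and Poisson noise, and the square integrable functionals of such a noise form a symmetric Fock space. This holds in Euclidean space and in Lie groups \cite{Fei}. The factorizable representations of current groups lead to the same Hilbert space \cite{AW,PS}. Sch\"urmann \cite{Sch} found the non-commutative form of this principle: every L\'evy process on an involutive bialgebra, in the sense of \cite{ASW}, is equivalent to one on a Fock space. His theorem is the foundation of the theory presented by Franz in \cite{Fra}. There it is complemented by a cyclicity theorem and used to realize boolean, monotone and braided processes.

The algebraic setting is adequate for compact quantum groups. For non-compact ones it has to be replaced by that of Kustermans and Vaes \cite{KV1,KV2}, and it is natural to ask whether the representation theorem survives. Lindsay and Skalski \cite{LS} proved that it does when the convolution semigroup is norm continuous. This hypothesis selects the processes of compound Poisson type. Generating functionals of weakly continuous semigroups have been studied by Skalski and Viselter \cite{SV}. To our knowledge the representation problem for these semigroups has remained undecided.

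The known cases suggest a positive answer. It holds for Lie groups, for duals of groups, and for compact and discrete quantum groups. Processes with values in semigroups can generate non-classical noises \cite{Ts2}, but Tsirelson \cite{Ts0} showed that Brownian motions in the unitary group of a Hilbert space cannot.

\subsection*{Summary of results}

The answer is negative. We prove the following.

\begin{enumerate}
\item There is a Brownian motion on a three-dimensional locally compact quantum group that cannot be realized on any Fock space. Its Sch\"urmann triple is Gaussian and its cocycle is one-dimensional. See Theorem \ref{thm-brown}.
\item On a totally disconnected quantum group (Definition \ref{def-td}) there is a natural class of \emph{hierarchical} L\'evy processes. They all have Fock space realizations if and only if the quantum group is regular. If it is not regular, then for every countable family of separable product systems there is a hierarchical process that cannot be realized over any of them. See Theorem \ref{thm-dich}.
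\item Non-regular totally disconnected quantum groups exist. Hence there is a single quantum group whose L\'evy processes generate uncountably many non-isomorphic product systems and admit no common separable noise. See Theorem \ref{thm-padic}.
\end{enumerate}

Several ideas are borrowed. Distinguishing product systems by the set of times at which a vector differs from the vacuum is due to Tsirelson \cite{Ts1} and Liebscher \cite{Lie}. The first product system that has a unit but is not of Fock type was found by Powers \cite{Pow}, and Tsirelson obtained a continuum of them from random sets. Hierarchical semigroups are modelled on the isotropic Markov semigroups of ultrametric spaces \cite{BGPW}. The path measure in Section \ref{sec-brown} is a version of the quasi-invariant measure of Shavgulidze \cite{Sha} and of M.-P.\ and P.\ Malliavin. The transformation of Brownian motion that occurs there was studied by Donati-Martin, Matsumoto and Yor \cite{DMY}. The quantum groups themselves are known bicrossed products \cite{BS,VV,BSV}.

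In Section \ref{sec-levy} we give the definitions and a criterion for the existence of a Fock space realization. Section \ref{sec-hier} contains the dichotomy. In Section \ref{sec-exa} we describe the quantum groups and treat the $p$-adic example. The Brownian motion is constructed in Section \ref{sec-brown}.

\section{L\'evy processes on locally compact quantum groups}\label{sec-levy}

\subsection{Definition and construction}

Let $\G$ be a locally compact quantum group such that $H=L^2(\G)$ is separable. We write $M=L^\infty(\G)$, $\hat M=L^\infty(\hat\G)$ and $\hat A=C_0(\hat\G)$, and we denote the left multiplicative unitary by $W\in M\bar\otimes\hat M$. The universal $C^*$-algebra $A=C_0^u(\G)$ has a coproduct $\Delta$ and a counit $\varepsilon$. Convolution is $\phi\star\psi=(\phi\otimes\psi)\circ\Delta$, and normal states of $M$ are regarded as states of $A$. We use the following facts from \cite{KV1,KV2,Kus}.

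\begin{itemize}
\item[(Q1)] $\Delta(A)(1\otimes A)$ and $\Delta(A)(A\otimes1)$ are contained in $A\otimes A$. The same holds for $(\hat A,\hat\Delta)$.
\item[(Q2)] $W$ lifts to a unitary multiplier $\WW$ of $A\otimes\mathcal K(H)$ with $(\Delta\otimes\id)\WW=\WW_{13}\WW_{23}$ and $(\varepsilon\otimes\id)\WW=1$. The slices $(\id\otimes\omega)\WW$, $\omega\in B(H)_*$, are dense in $A$.
\item[(Q3)] $W(y\otimes1)W^*=\hat\Delta^{\rm op}(y)$ for $y\in\hat M$, and $M\cap\hat M'=\mathbb C1$. The modular conjugations satisfy $(\hat J\otimes J)W(\hat J\otimes J)=W^*$.
\end{itemize}

\begin{definition}
A \emph{product system} is a family of Hilbert spaces $E=(E_t)_{t>0}$ with associative unitary identifications $E_s\otimes E_t=E_{s+t}$. It is \emph{separable} if all $E_t$ are separable. A \emph{unit} is a family of unit vectors $\Omega_t\in E_t$ with $\Omega_s\otimes\Omega_t=\Omega_{s+t}$.
\end{definition}

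We impose no measurability condition, so our negative results apply in particular to Arveson systems \cite{Arv}. The basic example is the Fock system $E_t=\Gamma(L^2([0,t];K))$, with the vacuum as unit.

\begin{definition}
A \emph{convolution semigroup} on $\G$ is a family $(\mu_t)_{t>0}$ of states of $A$ such that $\mu_s\star\mu_t=\mu_{s+t}$ and $\mu_t\to\varepsilon$ pointwise as $t\to0$. A \emph{realization} of it over a product system $E$ consists of a unit $\Omega$ and non-degenerate representations $j_t:A\to B(E_t)$ such that
\[
j_{s+t}=(j_s\otimes j_t)\circ\Delta,\qquad \mu_t(a)=\langle\Omega_t,j_t(a)\Omega_t\rangle .
\]
A realization is also called a \emph{L\'evy process} on $\G$. It is a \emph{Fock space realization} if $E$ is a Fock system and $\Omega$ is the vacuum.
\end{definition}

The increment $j_{st}$ of \cite{Sch,Fra} is the representation $j_{t-s}$, acting on the tensor factor that belongs to $[s,t]$. Other units of a Fock system give nothing new, because Weyl operators carry them to multiples of the vacuum.

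Every convolution semigroup has a realization, by the inductive limit construction of \cite{ASW}. Let $H_t$ be the GNS space of $\mu_t$. The coproduct induces isometries $H_{s+t}\to H_s\otimes H_t$ that preserve the cyclic vectors and intertwine the representations. One takes for $E_t$ the limit of the spaces $H_{t_1}\otimes\cdots\otimes H_{t_n}$ over all partitions of $[0,t]$. Writing $\Omega_t(a)=j_t(a)\Omega_t$, the vectors
\begin{equation}\label{eq-span}
\Omega_{t_1}(a_1)\otimes\cdots\otimes\Omega_{t_n}(a_n),\qquad t_1+\cdots+t_n=t,
\end{equation}
are total in $E_t$. We call this the \emph{minimal realization}. In any realization the inner products of the vectors \eqref{eq-span} are determined by $(\mu_t)$, as one sees on a common refinement. Hence the minimal realization embeds in every other one, by isometries that respect tensor products, units and representations.

\begin{lemma}\label{lem-cont}
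The minimal realization is separable, and for every $\Phi\in E_t$ we have $\|\Omega_h\otimes\Phi-\Phi\otimes\Omega_h\|\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Since $\mu_h\to\varepsilon$, we have $\|j_h(c)\Omega_h-\varepsilon(c)\Omega_h\|\to0$ for all $c\in A$. Choose $b\in A$ with $\varepsilon(b)=1$. Then $\Omega_{t+h}(a)$ differs from
\[
(j_t\otimes j_h)\big(\Delta(a)(1\otimes b)\big)(\Omega_t\otimes\Omega_h)
\]
by an error that tends to zero uniformly in $t$. By (Q1) we can approximate $\Delta(a)(1\otimes b)$ in norm by finite sums of elementary tensors. This proves the first of the relations
\[
\|\Omega_{t+h}(a)-\Omega_t(a)\otimes\Omega_h\|\to0,\qquad
\|\Omega_{t+h}(a)-\Omega_h\otimes\Omega_t(a)\|\to0,
\]
uniformly in $t$. The second follows by symmetry.

Thus $\Omega_h$ can be moved through a vector \eqref{eq-span}, one factor at a time, with an error tending to zero. This gives the second assertion. The same relations show that the vectors \eqref{eq-span} depend continuously on the partition points. Since $A$ is separable, so is $E_t$.
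\end{proof}

\subsection{Counting particles}

Let $E$ be a product system with a unit $\Omega$. For an interval $I=[a,b]\subseteq[0,T]$ define the projection
\[
\chi_I=1\otimes\big(1-|\Omega_{b-a}\rangle\langle\Omega_{b-a}|\big)\otimes1
\quad\text{on}\quad E_T=E_a\otimes E_{b-a}\otimes E_{T-b}.
\]
These projections commute. For a partition $\mathcal P$ of $[0,T]$ put $N_{\mathcal P}=\sum_{I\in\mathcal P}\chi_I$. This operator increases under refinement. Let $N=N_T$ be the supremum, the observable with values in $\{0,1,\ldots,\infty\}$ defined by
\[
1(N\le n)=\inf_{\mathcal P}1(N_{\mathcal P}\le n).
\]
It satisfies $N_{s+t}=N_s\otimes1+1\otN_t$. Let $E_T^n$ be the range of $1(N=n)$ and put $E_T^{\fin}=\bigoplus_{n<\infty}E^n_T$. Note that $E_T^0=\mathbb C\Omega_T$. On a Fock space $N_{\mathcal P}$ is dominated by the number operator, so that $E_T^{\fin}=E_T$.

The next two statements adapt known facts on product systems \cite{Ts2,Lie}. We include the short proofs.

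\begin{lemma}\label{lem-fin}
$E_T^{\fin}$ is the closed span of the products $\Phi_1\otimes\cdots\otimes\Phi_m$ with $\Phi_i\in E_{t_i}^0\oplus E_{t_i}^1$ and $t_1+\cdots+t_m=T$.
\end{lemma}

\begin{proof}
These products lie in $E_T^{\fin}$. Conversely, the projections $1(N=n)1(N_{\mathcal P}=n)$ increase to $1(N=n)$. Write $N_I$ for the operator $N$ of the factor that belongs to $I$. We have $N_I\ge\chi_I$, and $\sum_IN_I=\sum_I\chi_I$ on the range of such a projection. So $N_I\le1$ there, for all $I\in\mathcal P$.
\end{proof}

\begin{proposition}\label{prop-fock}
Let $(E,\Omega,j)$ be any realization of $(\mu_t)$. Then $(\mu_t)$ has a Fock space realization if and only if $\Omega_t(a)\in E_t^{\fin}$ for all $t>0$ and $a\in A$. In this case the minimal realization is a Fock space realization with separable $K$.
\end{proposition}

\begin{proof}
The embeddings of the minimal realization intertwine the projections $\chi_I$. So the condition does not depend on the realization, and it is necessary.

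Assume that it holds and that $E$ is minimal. Then $E_t=E_t^{\fin}$. We have
\[
E^1_{s+t}=(E^1_s\otimes\Omega_t)\oplus(\Omega_s\otimes E_t^1).
\]
Let $E^1_\infty$ be the inductive limit of the spaces $E^1_t$ along the maps $\Phi\mapsto\Phi\otimes\Omega_h$. The maps $\Phi\mapsto\Omega_t\otimes\Phi$ form a semigroup of isometries of $E^1_\infty$, which is strongly continuous by Lemma \ref{lem-cont}. The range of the isometry at time $t$ is the orthogonal complement of $E^1_t$, so the ranges intersect in $\{0\}$. By Cooper's theorem \cite{Coo} the semigroup is the right shift on some $L^2(\R_+;K)$. Hence $E^1_t=L^2([0,t];K)$, and $K$ is separable.

The products in Lemma \ref{lem-fin} have the same inner products as the corresponding products in Fock space, again by passing to a common refinement. Both families are total. This gives the required isomorphism.
\end{proof}

\section{Hierarchical L\'evy processes and regularity}\label{sec-hier}

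\subsection{Regular quantum groups}

For a state $\phi$ of $A$ put
\[
P_\phi=(\phi\otimes\id)\WW,\qquad
\Theta_\phi(x)=(\phi\otimes\id)\big(\WW^*(1\otimes x)\WW\big),\quad x\in B(H).
\]
By (Q2) we have $P_{\phi\star\psi}=P_\phi P_\psi$ and $\Theta_{\phi\star\psi}=\Theta_\psi\circ\Theta_\phi$. Suppose that $\phi$ is given by a unit vector $\Omega$ in a non-degenerate representation $\pi$. Then $V\xi=(\pi\otimes\id)(\WW)(\Omega\otimes\xi)$ is an isometry, and
\begin{equation}\label{eq-V}
\begin{gathered}
\Theta_\phi(x)=V^*(1\otimes x)V,\qquad P_\phi=(\langle\Omega|\otimes1)V,\\
\|V\xi-\Omega\otimes\xi\|^2=2\operatorname{Re}\langle\xi,(1-P_\phi)\xi\rangle .
\end{gathered}
\end{equation}
If $z$ is a projection with $\Theta_\phi(z)=z$, then $Vz=(1\otimes z)V$. In particular $z$ commutes with $P_\phi$.

Recall that $\G$ is \emph{regular} \cite{BS} if the closed span of the operators $(\langle\beta|\otimes1)W(1\otimes|\alpha\rangle)$, $\alpha,\beta\in H$, is $\mathcal K(H)$. This span is always an irreducible $C^*$-algebra \cite[Section 2]{BSV}, so $\G$ is regular as soon as these operators are compact. Taking adjoints and using the last identity in (Q3), we see that $\G$ is regular if and only if all the operators
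\[
C(\alpha,\beta)=(1\otimes\langle\beta|)\,W\,(|\alpha\rangle\otimes1)
\]
are compact. Regularity can be tested on a single normal state.

\begin{lemma}\label{lem-reg}
Let $\phi$ be a normal state of $M$. Then $\G$ is regular if and only if $\Theta_\phi(\mathcal K(H))\subseteq\mathcal K(H)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the closed subspace of all $\alpha$ such that $C(\alpha,\beta)$ is compact for every $\beta$. The state $\phi$ is given by a unit vector $\alpha_0\in H$, and
\[
\Theta_\phi(|\beta\rangle\langle\beta|)=C(\alpha_0,\beta)^*C(\alpha_0,\beta).
\]
So $\Theta_\phi$ preserves $\mathcal K(H)$ if and only if $\alpha_0\in\mathcal R$. It remains to show that $\mathcal R$ is $\{0\}$ or $H$.

For $x'\in M'$ we have $C(x'\alpha,\beta)=x'C(\alpha,\beta)$, so $\mathcal R$ is invariant under $M'$. For $y,b\in\hat A$, (Q3) gives
\[
C(y\alpha,b^*\beta)=(1\otimes\langle\beta|)\,(1\otimes b)\hat\Delta^{\rm op}(y)\,W\,(|\alpha\rangle\otimes1).
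\]
By (Q1) this is a norm limit of finite sums $\sum_iy_iC(\alpha,b_i^*\beta)$. The vectors $b^*\beta$ are total, so $\mathcal R$ is invariant under $\hat A$. The projection onto $\mathcal R$ therefore lies in $M\cap\hat M'=\mathbb C1$.
\end{proof}

\subsection{Totally disconnected quantum groups}

By van Dantzig's theorem, a totally disconnected group has a neighbourhood basis of compact open subgroups. Idempotent states are the usual quantum substitute for the Haar measures of compact subgroups \cite{SS}. This suggests the following terminology.

\begin{definition}\label{def-td}
We call $\G$ \emph{totally disconnected} if there are normal states $e_1,e_2,\ldots$ of $M$ and constants $1=C_1\le C_2\le\cdots$ such that
\[
e_k\star e_l=e_{\min(k,l)},\qquad e_k\le C_ke_1,\qquad e_k\to\varepsilon\ \text{ pointwise on }A.
\]
Given such a sequence and rates $0=\lambda_0<\lambda_1<\lambda_2<\cdots\to\infty$, the associated \emph{hierarchical semigroup} is
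\[
\mu_t=\sum_{k\ge1}w_k(t)\,e_k,\qquad w_k(t)=e^{-t\lambda_{k-1}}-e^{-t\lambda_k}.
\]
\end{definition}

For a classical group $C_k$ is the index of the $k$-th subgroup in the first. The weights $w_k(t)$ form a probability distribution with tails $\sum_{l>k}w_l(t)=e^{-t\lambda_k}$. The minimum of independent variables with distributions $w(s)$ and $w(t)$ therefore has distribution $w(s+t)$. It follows that $(\mu_t)$ is a convolution semigroup.

Fix $(e_k)$ and $(C_k)$ for the rest of this section. Put $\Pi_k=P_{e_k}$ and $\E_k=\Theta_{e_k}$. Then $\E_k\E_l=\E_{\min(k,l)}$, and $\E_k(x)\le C_k\E_1(x)$ for $x\ge0$.

\begin{lemma}\label{lem-struct}
\begin{itemize}
\item[(a)] The $\Pi_k$ are projections increasing to $1$. They satisfy $\Pi_k\E_k(x)\Pi_k=\Pi_kx\Pi_k$ and $\E_k(\Pi_k)=\Pi_k$.
\item[(b)] $\E_1$ is a faithful normal conditional expectation onto an atomic von Neumann algebra $\mathcal N$. Every projection in $\mathcal N$ is fixed by all $\E_k$ and commutes with all $\Pi_k$.
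\item[(c)] $\G$ is regular if and only if all minimal projections of $\mathcal N$ have finite rank.
\end{itemize}
\end{lemma}

\begin{proof}
The $\Pi_k$ are idempotent contractions with $\Pi_k\Pi_l=\Pi_{\min(k,l)}$, and they converge weakly to $1$ by (Q2). By \eqref{eq-V} we get $\Pi_k\E_k(x)\Pi_k=\Pi_kx\Pi_k$, and $\E_k(x)\to x$ weakly. Suppose $x\ge0$ and $\E_1(x)=0$. Then $\E_k(x)=0$ for all $k$, so $x=0$. Thus $\E_1$ is faithful. The operator $\E_k(\Pi_k)-\Pi_k$ is positive and is annihilated by $\E_1$, so it vanishes. This proves (a).

If $\E_1(x)=x$, then $\E_1(x^*x)-x^*x$ is positive and is annihilated by $\E_1$. Hence the range $\mathcal N$ of $\E_1$ is a von Neumann algebra and $\E_1$ is a conditional expectation onto it. The range of a normal conditional expectation on $B(H)$ is atomic \cite{Tom}. The last statement in (b) follows from $\E_k\E_1=\E_1$ and the observation after \eqref{eq-V}.

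Suppose that all minimal projections have finite rank. Then there are finite rank projections $z\in\mathcal N$ increasing to $1$. Since $\E_1(zxz)=z\E_1(x)z$, the map $\E_1$ preserves $\mathcal K(H)$. If instead a minimal projection $z$ has infinite rank, then $\E_1$ sends each rank one subprojection of $z$ to a non-zero multiple of $z$, which is not compact. Now (c) follows from Lemma \ref{lem-reg}.
\end{proof}

\begin{lemma}\label{lem-sigma}
Let $z\in\mathcal N$ be a minimal projection of infinite rank, and define a normal state $\sigma$ of $B(H)$ by $z\E_1(x)z=\sigma(x)z$. Then $\sigma(z)=1$, $\sigma\circ\E_k=\sigma$, and
\begin{gather}
z\,\E_k(x)\,z\le C_k\,\sigma(x)\,z\qquad(x\ge0),\label{eq-dom}\\
\sigma(1-\Pi_k)\ge1/C_k.\label{eq-mass}
\end{gather}
\end{lemma}

\begin{proof}
Only \eqref{eq-mass} needs an argument. Suppose that $z\le\Pi_k$. By Lemma \ref{lem-struct}(a) and \eqref{eq-dom}, every rank one projection $x\le z$ satisfies $x=z\E_k(x)z\le C_k\sigma(x)z$. So $\sigma(x)\ge1/C_k$ for infinitely many mutually orthogonal $x$, which is impossible.

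Hence $z(1-\Pi_k)$ is a non-zero projection. It equals $z\E_k(1-\Pi_k)z$, which is at most $C_k\sigma(1-\Pi_k)z$.
\end{proof}

\subsection{A second moment estimate}

Let $(E,\Omega,j)$ be any realization of a hierarchical semigroup. Let $V_t:H\to E_t\otimes H$ be the isometry \eqref{eq-V} for $(j_t,\Omega_t)$, and put
\[
P_t=P_{\mu_t}=\sum_kw_k(t)\Pi_k,\qquad \Theta_t=\Theta_{\mu_t}=\sum_kw_k(t)\E_k .
\]
For $Y\in B(E_t)$ write $\Theta^Y(x)=V_t^*(Y\otimes x)V_t$. By (Q2),
\begin{equation}\label{eq-comp}
\Theta^{Y\otimes Y'}=\Theta^{Y'}\circ\Theta^Y .
\end{equation}
For $Y=1$ we recover $\Theta_t$. For $Y=1-|\Omega_h\rangle\langle\Omega_h|$ we obtain a completely positive map $\Psi_h$ with $\Psi_h(1)=1-P_h^2$.

Let $\mathcal P_n$ be the partition of $[0,1]$ into $n$ equal intervals. The operator
\[
X_n=\frac1nN_{\mathcal P_n}
\]
is the proportion of these intervals that are not in the vacuum.

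\begin{proposition}\label{prop-moment}
Assume that $\G$ is not regular and that
\begin{equation}\label{eq-fast}
\kappa_0:=1+\sum_{k\ge1}\frac{C_{k+1}}{\lambda_k}<\infty .
\end{equation}
Then there is a normal state $\PP$ on $B(E_1)$ such that $\PP(X_n)\to0$ as $n\to\infty$, whereas
\[
\PP\Big(X_{n}>\frac1{4C_k}\Big)\ge\frac1{4(1+2\kappa_0)}
\qquad\text{for $n=\lfloor\lambda_k\rfloor$ and all large $k$.}
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-struct}(c) we can choose $z$ and $\sigma$ as in Lemma \ref{lem-sigma}. Put $\PP(Y)=\sigma(\Theta^Y(1))$. We have $\sigma\circ\Theta_t=\sigma$ and $V_tz=(1\otimes z)V_t$. Let $h=1/n$ and $m=\sigma(1-P_h^2)$.

By \eqref{eq-comp}, $\PP(\chi_I)=m$ for each $I\in\mathcal P_n$. So $\PP(X_n)=m$, and this tends to $0$ because $P_h\to1$ strongly.

Now let $I,I'\in\mathcal P_n$ be separated by a gap of length $u>0$. By \eqref{eq-comp},
\[
\PP(\chi_I\chi_{I'})=\sigma\big(\Psi_h(\Theta_u(1-P_h^2))\big)
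=\sigma\big(\Psi_h(z\,\Theta_u(1-P_h^2)\,z)\big).
\]
From \eqref{eq-dom} we get $z\,\Theta_u(1-P_h^2)\,z\le\kappa(u)\,m\,z$, where
\[
\kappa(u)=\sum_kw_k(u)C_k=1+\sum_{k\ge1}(C_{k+1}-C_k)e^{-u\lambda_k}.
\]
Hence $\PP(\chi_I\chi_{I'})\le\kappa(u)m^2$. The function $\kappa$ is decreasing, and $\int_0^1\kappa\le\kappa_0$.

There are at most $3n$ ordered pairs of equal or adjacent intervals, and each contributes at most $m$. For each $i\ge1$ there are at most $2n$ ordered pairs with gap $i/n$. Therefore
\[
\PP(X_n^2)\le\frac{3m}n+\frac{2m^2}n\sum_{i=1}^n\kappa(i/n)\le\frac{3m}n+2\kappa_0m^2 .
\]

Take $n=\lfloor\lambda_k\rfloor$. On the range of $1-\Pi_k$ we have $P_h\le e^{-h\lambda_k}\le e^{-1}$. So $1-P_h^2\ge\frac12(1-\Pi_k)$, and \eqref{eq-mass} gives $m\ge1/(2C_k)$. By \eqref{eq-fast} we have $\lambda_k/C_k\to\infty$. Thus $nm\ge3$ for large $k$, and then $\PP(X_n^2)\le(1+2\kappa_0)m^2$. The Paley--Zygmund inequality
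\[
\PP(X_n>m/2)\ge\frac{m^2}{4\,\PP(X_n^2)}
\]
completes the proof.
\end{proof}

The rates can be taken as large as we like, so the convergence of $X_n$ to zero can be arbitrarily slow. In a fixed separable product system this cannot happen.

\begin{lemma}\label{lem-gauge}
Let $\mathcal F$ be a countable family of separable product systems. Then there is a sequence $\epsilon_n\to0$ with the following property. Let $E\in\mathcal F$, let $X_n$ be defined by any unit of $E$, and let $\PP$ be a normal state on $B(E_1)$ with $\PP(X_n)\to0$. Then $\PP(X_n>\epsilon_n)\to0$.
\end{lemma}

\begin{proof}
Let $\Omega,\Omega'$ be two units of $E$. The function $t\mapsto|\langle\Omega_t,\Omega'_t\rangle|$ is multiplicative and bounded by $1$. If it vanished identically, the vectors $\Omega_s\otimes\Omega'_{1-s}$, $0<s<1$, would be orthogonal, contrary to separability. So it equals $e^{-ct}$ for some $c\ge0$. The rank one projections onto $\Omega_t$ and $\Omega'_t$ then differ by at most $\sqrt{2ct}$ in norm, and
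\begin{equation}\label{eq-units}
\|X_n-X_n'\|\le\sqrt{2c/n}.
\end{equation}
In particular the closed subspace $E^\circ=\{\Phi\in E_1:\langle\Phi,X_n\Phi\rangle\to0\}$ does not depend on the unit.

For each $E\in\mathcal F$ that has a unit, fix one, and fix a countable dense subset of $E^\circ$. By a diagonal argument choose $\epsilon_n\to0$ such that $\epsilon_n\sqrt n\to\infty$ and $\langle\Phi,X_n\Phi\rangle=o(\epsilon_n)$ for all the chosen vectors. By \eqref{eq-units} the last estimate holds for every unit. Markov's inequality gives $1(X_n>\epsilon_n)\Phi\to0$ for the chosen vectors, hence for all $\Phi\in E^\circ$. Finally, a state $\PP$ as in the statement is a norm convergent sum of vector functionals given by vectors in $E^\circ$.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm-dich}
Let $\G$ be totally disconnected, with $(e_k)$ and $(C_k)$ as in Definition \ref{def-td}. Then the following are equivalent.
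\begin{itemize}
\item[(i)] $\G$ is regular.
\item[(ii)] Every hierarchical semigroup has a Fock space realization.
\item[(iii)] There is a countable family of separable product systems such that every hierarchical semigroup has a realization over one of them.
\end{itemize}
If $\G$ is not regular, then no hierarchical semigroup with $\sum_kC_{k+1}/\lambda_k<\infty$ has a Fock space realization. Moreover, the minimal realizations of the hierarchical semigroups then yield uncountably many non-isomorphic product systems.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $z$ be a minimal projection of $\mathcal N$. It has finite rank and commutes with the projections $\Pi_k\uparrow1$, so $z\le\Pi_k$ for some $k$. Then $z(1-P_h^2)z\le2h\lambda_kz$. For $\xi\in zH$ and every partition $\mathcal P$ of $[0,T]$, \eqref{eq-comp} gives
\[
\langle V_T\xi,(N_{\mathcal P}\otimes1)V_T\xi\rangle
=\sum_{I\in\mathcal P}\langle\xi,\Theta_{T-\sup I}(1-P_{|I|}^2)\xi\rangle
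\le2T\lambda_k\|\xi\|^2 .
\]
Hence $V_T\xi\in E_T^{\fin}\otimes H$. These vectors $\xi$ are total in $H$, so the same holds for all $\xi$. By (Q2) it follows that $\Omega_T(a)\in E_T^{\fin}$ for all $a\in A$, and Proposition \ref{prop-fock} applies.

(ii)$\Rightarrow$(iii). By Proposition \ref{prop-fock}, the Fock systems with separable $K$ form such a family.

(iii)$\Rightarrow$(i). Suppose that $\G$ is not regular, and let $\mathcal F$ be a countable family of separable product systems. Take $(\epsilon_n)$ from Lemma \ref{lem-gauge}. Choose increasing integers $\lambda_k$ so large that
\[
\lambda_k\ge2^kC_{k+1},\qquad \epsilon_{\lambda_k}\le\frac1{4C_k}.
\]
Suppose that the associated semigroup had a realization over a member of $\mathcal F$. Proposition \ref{prop-moment} would give a normal state with $\PP(X_n)\to0$ and $\limsup_n\PP(X_n>\epsilon_n)>0$. This contradicts Lemma \ref{lem-gauge}.

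Now let $\G$ be non-regular and assume \eqref{eq-fast}. In every realization, Proposition \ref{prop-moment} bounds $\PP\big(N>\lfloor\lambda_k\rfloor/(4C_k)\big)$ away from zero. Since $\lambda_k/C_k\to\infty$, we get $\PP(N=\infty)>0$. This is impossible on a Fock space. The last assertion holds because (iii) fails and minimal realizations are separable.
\end{proof}

\section{Examples}\label{sec-exa}

\subsection{The quantum groups $\G_\R$ and $\G_{\mathbb Q_p}$}

Let $\Bbbk$ be $\R$ or $\mathbb Q_p$, and let $G=SL_2(\Bbbk)$ act on column vectors $v=(x,y)$. Put $o=(1,0)$ and
\[
n_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
[v]=\begin{pmatrix}x&0\\y&x^{-1}\end{pmatrix}\quad(x\ne0).
\]
The matrices $n_s$ form a closed subgroup $G_1$, and the matrices $[v]$ form a closed subgroup $G_2$. We have $[v]o=v$, and $G/G_1=\Bbbk^2\setminus\{0\}$. If $x\neq0$ and $x+sy\neq0$, then
\begin{equation}\label{eq-matched}
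n_s[v]=[n_sv]\,n_{s\triangleleft v},\qquad s\triangleleft v=\frac s{x(x+sy)} .
\end{equation}

The two subgroups intersect trivially. The set $G_2G_1$ consists of the matrices with non-zero upper left entry, so it is open and its complement is a non-empty null set. The bicrossed product construction \cite{BS,VV,BSV} therefore produces a locally compact quantum group $\G_\Bbbk$, which is described as follows.

Its von Neumann algebra is the crossed product $M=L^\infty(\Bbbk^2)\rtimes\Bbbk$. It is generated by functions $f$ and a unitary group $(u_s)$ with $u_sfu_s^*=f\circ n_{-s}$. The coproduct is
\begin{equation}\label{eq-cop}
\Delta(f)(v,v')=f([v]v'),\qquad \Delta(u_s)=(u_s\otimes1)\,\mathbf u_s ,
\end{equation}
where $\mathbf u_s\in L^\infty(\Bbbk^2)\bar\otimes M$ is the function $v\mapsto u_{s\triangleleft v}$. Some references use the opposite coproduct, which is immaterial here.

We need two results of \cite[Section 3]{BSV}. First, the reduced and universal $C^*$-algebras are the reduced and full crossed products of $C_0(G/G_1)$ by $G_1$. Since $G_1$ is amenable, both equal
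\[
A=C_0(\Bbbk^2\setminus\{0\})\rtimes\Bbbk ,
\]
and the counit is given by $\varepsilon(fu_s)=f(o)$. Second, a bicrossed product is regular only if $G_2G_1=G$. Thus $\G_\Bbbk$ is not regular.

\subsection{The $p$-adic case}

\begin{theorem}\label{thm-padic}
The quantum group $\G_{\mathbb Q_p}$ is totally disconnected, with $C_k=p^{4(k-1)}$. Consequently, its hierarchical semigroups with $\sum_kp^{4k}/\lambda_k<\infty$ have no Fock space realization. No countable family of separable product systems carries all L\'evy processes on $\G_{\mathbb Q_p}$.
\end{theorem}

\begin{proof}
For $k\ge1$ put
\[
S_k=p^{-k}\mathbb Z_p,\qquad D_k=(1+p^k\mathbb Z_p)\times p^{2k}\mathbb Z_p .
\]
The matrices $[v]$, $v\in D_k$, form a compact group whose Haar measure is a multiple of Lebesgue measure on $D_k$. We write $\operatorname{av}_kf$ for the average of $f$ over $D_k$. For $s\in S_k$ the map $n_s$ preserves $D_k$ and its measure, and $|s\triangleleft v|=|s|$ for $v\in D_k$.

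It follows that $1_{D_k}$ commutes with the projection $|S_k|^{-1}\int_{S_k}u_s\,ds$. Let $q_k$ be their product. Since $D_k$ decreases and $S_k$ increases, $q_k\le q_1$. The action of $\Bbbk$ preserves Lebesgue measure, so the dual weight $\tau$ on $M$ is a trace. We have $\tau(q_k)=|D_k|/|S_k|=p^{-4k}$. Define
\[
e_k=p^{4k}\,\tau(q_k\,\cdot\,q_k).
\]
These are normal states with $e_k\le p^{4(k-1)}e_1$. The GNS vector of $e_k$ is the normalized indicator function of $S_k\times D_k$, which gives
\[
e_k(fu_s)=e_k(u_sf)=1_{S_k}(s)\operatorname{av}_kf .
\]
This formula shows that $e_k\to\varepsilon$ on $A$.

By \eqref{eq-cop} we have $(\id\otimes e_l)\Delta(fu_s)=u_sg$, where
\[
g(v)=1_{S_l}(s\triangleleft v)\,\operatorname{av}_l\big(v'\mapsto f([n_sv]v')\big).
\]
Apply $e_k$. The result vanishes unless $s\in S_k$. In that case $1_{S_l}(s\triangleleft v)=1_{S_l}(s)$ for $v\in D_k$, and $n_sv$ is uniformly distributed on $D_k$. The product of the Haar measures of two nested compact groups is the Haar measure of the larger one. Hence
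\[
(e_k\star e_l)(fu_s)=1_{S_k\cap S_l}(s)\operatorname{av}_{\min(k,l)}f=e_{\min(k,l)}(fu_s).
\]
So $\G_{\mathbb Q_p}$ is totally disconnected. It is not regular, and the remaining assertions follow from Theorem \ref{thm-dich}.
\end{proof}

\section{A Brownian motion without Fock space realization}\label{sec-brown}

We now take $\Bbbk=\R$. The elements $fu_s$, with $f\in C_c^\infty(\R^2\setminus\{0\})$ and $s\in\R$, span a $*$-algebra $\mathcal B$ of multipliers of $A$. Define linear functionals on $\mathcal B$ by
\begin{equation}\label{eq-gen}
\begin{split}
\eta(fu_s)&=\Big(f_x+\frac s2f\Big)(o),\\
\gamma(fu_s)&=\Big(\frac12f_{xx}+\frac{1+s}2f_x+f_y-\frac{s^2}8f\Big)(o).
\end{split}
\end{equation}
At $o$, the function $g\circ n_{-s}$ has the same $x$-derivatives as $g$, and its $y$-derivative is $g_y-sg_x$. Using this one checks that $\gamma$ is hermitian and that
\begin{gather*}
\eta(ab)=\varepsilon(a)\eta(b)+\eta(a)\varepsilon(b),\\
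\gamma(ab)=\varepsilon(a)\gamma(b)+\gamma(a)\varepsilon(b)+\overline{\eta(a^*)}\,\eta(b).
\end{gather*}
So $(\varepsilon,\eta,\gamma)$ is a Gaussian Sch\"urmann triple over $\mathbb C$. In the terminology of \cite{Fra}, a L\'evy process with this generator is a Brownian motion.

\begin{theorem}\label{thm-brown}
There is a convolution semigroup of normal states $(\mu_t)$ on $\G_\R$ such that
\[
\mu_t(a)=\varepsilon(a)+t\gamma(a)+o(t)\qquad\text{for all }a\in\mathcal B,
\]
and which has no Fock space realization.
\end{theorem}

The proof occupies the next three subsections.

\subsection{A quasi-invariant measure on paths}

Call a continuous path $\omega$ in $\R^2\setminus\{0\}$ \emph{admissible} if it has the polar form
\[
\omega_r=e^{b_r}(\cos\theta_r,\sin\theta_r),\qquad\theta_r=\theta_0+\int_0^re^{-2b_u}\,du .
\]
An admissible path is determined by its starting point and by $b-b_0$. Let $Q_t^v$ be the law of the admissible path on $[0,t]$ that starts at $v$ and for which $b-b_0$ is a standard Brownian motion. This is a Markov process. We write $Q_t=Q_t^o$. Under $Q_t$ the endpoint $\omega_t$ has a Lebesgue density, because $(b_t,\int_0^te^{-2b_u}du)$ has one \cite{Yor}.

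We use the following form of Girsanov's theorem \cite[Theorem 7.4]{LSh}. If $B$ is a Brownian motion and $\beta$ is a continuous adapted process, then the law of $B+\int_0^\cdot\beta_u\,du$ on $[0,t]$ is absolutely continuous with respect to Wiener measure.

\begin{lemma}\label{lem-qi}
For $g\in SL_2(\R)$, the image $g_*Q_t^v$ is equivalent to $Q_t^{gv}$.
\end{lemma}

\begin{proof}
Write $g(\cos\theta,\sin\theta)=e^{\ell(\theta)}(\cos\varphi(\theta),\sin\varphi(\theta))$. Since $g$ preserves area, $\varphi'=e^{-2\ell}$. Therefore $g\omega$ is admissible, and its logarithmic radius is
\[
b_r+\ell(\theta_r)=b_r+\ell(\theta_0)+\int_0^r\ell'(\theta_u)e^{-2b_u}\,du .
\]
So $g_*Q_t^v\ll Q_t^{gv}$. The same argument for $g^{-1}$ gives the equivalence.
\end{proof}

We need a second measure on paths. Let $B$ be a standard Brownian motion, and let $R_t$ be the law on $[0,t]$ of
\begin{equation}\label{eq-R}
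\omega_r=(x_r,y_r)=e^{B_r}(1,\zeta_r),\qquad\zeta_r=\int_0^re^{-2B_u}\,du .
\end{equation}
This path is admissible, with $\theta=\arctan\zeta$ and $b=B+\frac12\log(1+\zeta^2)$. Hence $R_t\ll Q_t$. Note that the path \eqref{eq-R} never meets the line $x=0$, whereas under $Q_t$ paths do cross it.

\subsection{Construction of the process}

Let $E_t$ be the Hilbert space of half-densities in the measure class of $Q_t$. Its elements are the expressions $F\sqrt\nu$, where $\nu\ll Q_t$ is a finite measure and $F\in L^2(\nu)$, with the identification $F\sqrt\nu=F(d\nu/dQ_t)^{1/2}\sqrt{Q_t}$. Every isomorphism of measure classes induces a unitary between such spaces, and these unitaries respect composition.

Let $\omega$ and $\omega'$ be paths starting at $o$, of durations $t$ and $t'$, and assume that $x_t\ne0$. We define $\omega\omega'$ to be $\omega$ followed by the path $[\omega_t]\omega'$. This operation is associative, since $[[v]v']=[v][v']$. By Lemma \ref{lem-qi} and the Markov property, it is an isomorphism from the class of $Q_t\otimes Q_{t'}$ onto the class of $Q_{t+t'}$. So $E$ is a product system. By \eqref{eq-R}, concatenation maps $R_t\otimes R_{t'}$ to $R_{t+t'}$. Thus
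\[
\Omega_t=\sqrt{R_t}
\]
is a unit.

For $f\in L^\infty(\R^2)$ let $j_t(f)$ be multiplication by $f(\omega_t)$. This is a normal representation, because $\omega_t$ has a density. Since $n_so=o$, Lemma \ref{lem-qi} shows that $\omega\mapsto n_s\omega$ preserves the class of $Q_t$. Let $j_t(u_s)$ be the induced unitary. These unitaries form a measurable, hence strongly continuous, group. They satisfy the covariance relation with the operators $j_t(f)$.

In the coordinates $(x/y,y)$ the map $n_s$ translates the first variable by $s$. Therefore $M\cong B(L^2(\R))\bar\otimes L^\infty(\R)$, and by the Stone--von Neumann theorem $j_t$ extends to a normal representation of $M$.

The endpoint of $\omega\omega'$ is $[\omega_t]\omega'_{t'}$, and \eqref{eq-matched} gives
\[
n_s(\omega\omega')=(n_s\omega)\,(n_{s\triangleleft\omega_t}\,\omega')
\]
almost everywhere. Comparing with \eqref{eq-cop}, we find $j_{t+t'}=(j_t\otimes j_{t'})\circ\Delta$ on the generators, and hence on $M$. The normal states $\mu_t=\langle\Omega_t,j_t(\cdot)\Omega_t\rangle$ therefore satisfy $\mu_t\star\mu_{t'}=\mu_{t+t'}$. With $R_t^s=(n_s)_*R_t$ they are given by
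\[
\mu_t(fu_s)=\int f(\omega_t)\sqrt{dR_t\,dR^s_t}\,.
\]

\begin{lemma}
For $a\in\mathcal B$ we have $\mu_t(a)=\varepsilon(a)+t\gamma(a)+o(t)$. In particular $(\mu_t)$ is a convolution semigroup.
\end{lemma}

\begin{proof}
Let $a=fu_s$. Choose a small disc around $o$ on which $x>\frac12$ and $x-sy>\frac12$, and let $\varrho$ be its exit time. By the Gaussian tail of $\sup_{r\le t}|B_r|$, both $R_t(\varrho\le t)$ and $R_t^s(\varrho\le t)$ are $o(t)$.

Under $R_t^s$ and up to time $\varrho$, the process $\log(x_r-sy_r)$ is a Brownian motion. Since $(y/x)'=x^{-2}$, we have
\[
\log x_r=\log(x_r-sy_r)+\int_0^r\vartheta(\omega_u)\,du,\qquad\vartheta=\frac s{x(x-sy)} .
\]
The function $\vartheta$ is bounded on the disc. So on the events prior to $t\wedge\varrho$ we have $dR_t^s=L_{t\wedge\varrho}\,dR_t$, where $L$ is the stochastic exponential of $\int\vartheta(\omega)\,dB$. The Cauchy--Schwarz inequality on $\{\varrho\le t\}$ now gives
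\[
\mu_t(fu_s)=\int f(\omega_{t\wedge\varrho})\,L_{t\wedge\varrho}^{1/2}\,dR_t+o(t).
\]
Under $R_t$ we have
\[
d\omega=\omega\,dB+\big(\tfrac12\omega+(0,x^{-1})\big)dr,\qquad
dL^{1/2}=L^{1/2}\big(\tfrac12\vartheta\,dB-\tfrac18\vartheta^2dr\big).
\]
Since $\vartheta(o)=s$, It\^o's formula yields the expansion with $\gamma$ as in \eqref{eq-gen}.

By dominated convergence, $\mu_t\to\varepsilon$ on the elements $\int\psi(s)fu_s\,ds$ with $\psi\in C_c(\R)$. These span a dense subspace of $A$.
\end{proof}

\subsection{Paths that cross the line $x=0$}

Let $Z_t$ be the projection on $E_t$ given by the event that $x_r\ne0$ for all $r\le t$. The first coordinate is multiplicative under concatenation, so $Z_{t+t'}=Z_t\otimes Z_{t'}$. Moreover $Z_t\Omega_t=\Omega_t$.

\begin{lemma}\label{lem-cross}
$E_T^{\fin}$ is contained in the range of $Z_T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-fin} it is enough to consider $\Phi\in E_T^1$. Let $\nu=|(1-Z_T)\Phi|^2$. This is a finite measure carried by the paths on which $x$ has a zero. Denote the first zero by $\varrho_0$.

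For a partition $\mathcal P$ of $[0,T]$ we have $\Phi=\sum_{I\in\mathcal P}\Omega\otimes\Phi_I\otimes\Omega$. Therefore
\[
(1-Z_T)\Phi=\sum_{I\in\mathcal P}\Omega\otimes(1-Z_{|I|})\Phi_I\otimes\Omega .
\]
The summand for $I$ is carried by the paths with $\inf I<\varrho_0\le\sup I$. So the summands have disjoint supports, and
\[
\nu=\sum_{I\in\mathcal P}R_{\inf I}\otimes\big|(1-Z_{|I|})\Phi_I\big|^2\otimes R_{T-\sup I}.
\]

Let $\varrho_{\mathcal P}$ be the last partition point strictly before $\varrho_0$. In the summand for $I$, the variable $x_{\varrho_{\mathcal P}}$ is distributed as $e^{B_{\inf I}}$. It is smaller than $\frac12$ with probability at most $\frac12$. Hence
\[
\nu\big(x_{\varrho_{\mathcal P}}<\tfrac12\big)\le\tfrac12\|\nu\| .
\]
As the mesh tends to zero, $x_{\varrho_{\mathcal P}}\to x_{\varrho_0}=0$, because the paths are continuous. So the left side tends to $\|\nu\|$, and $\nu=0$.
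\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-brown}]
Let $s<0$ and $T>0$. We have $j_T(u_s)\Omega_T=\sqrt{R_T^s}$. For the path \eqref{eq-R}, the first coordinate of $n_s\omega$ is
\[
e^{B_r}(1+s\zeta_r).
\]
It has a zero in $[0,T]$ whenever $\zeta_T\ge1/|s|$, and this event has positive probability. So $j_T(u_s)\Omega_T$ is not in the range of $Z_T$. By Lemma \ref{lem-cross} it is not in $E_T^{\fin}$.

Since $u_s$ is a multiplier of $A$, this vector is a limit of vectors $\Omega_T(a)$ with $a\in A$. By Proposition \ref{prop-fock} there is no Fock space realization.
\end{proof}

\begin{remark}
The example can be read in terms of the quasi-invariance formulas of \cite[Chapter 7]{Fra}. On Wiener space, $u_s$ would have to implement the transformation $B_r\mapsto B_r+\log(1+s\zeta_r)$ of \cite{DMY}. For $s<0$ it explodes in finite time. The quantum group continues the transformed path beyond the explosion, and the continued paths are singular with respect to Wiener measure.
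\end{remark}

\section{Conclusion}

Sch\"urmann's representation theorem does not extend from bialgebras to locally compact quantum groups. It already fails for a Brownian motion with one-dimensional noise, and on $\G_{\mathbb Q_p}$ no separable product system can take the place of Fock space. For totally disconnected quantum groups, the failure for hierarchical processes is equivalent to non-regularity. This gives a probabilistic meaning to the condition of Baaj and Skandalis.

We have not shown that every non-regular quantum group carries a L\'evy process without Fock space realization, and we do not claim that the growth condition \eqref{eq-fast} is sharp. It would also be interesting to know which product systems with a unit arise from L\'evy processes on locally compact quantum groups.

\end{document}
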